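\documentclass[a4paper]{amsart}
\usepackage{amsfonts,amssymb}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{{\mathbb R}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\Pb}{{\mathbb P}}
\newcommand{\Pf}{{\mathbb P}^{\rm f}}
\newcommand{\hs}{{\mathcal H}}
\newcommand{\ks}{{\mathcal K}}
\newcommand{\cl}{{\mathcal C}}
\newcommand{\as}{{\mathcal A}}
\newcommand{\st}{{\mathcal S}}
\newcommand{\eps}{\varepsilon}
\newcommand{\dist}{{\rm dist}}
\newcommand{\diam}{{\rm diam}}
\newcommand{\Bc}{\overline{B}}

\title[THE SHAPE OF FINITE SUPERCRITICAL CLUSTERS]
{LARGE DEVIATIONS FOR THE SHAPE OF FINITE CLUSTERS \\ IN SUPERCRITICAL PERCOLATION \\ IN DIMENSION THREE AND HIGHER}
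\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove a large deviation principle at linear speed, in the Hausdorff metric, for a finite cluster of Bernoulli percolation on $\Z^d$, for every $d\ge3$ and every $p>p_c$. The rate is an anisotropic length, and it decouples from the Wulff cost of the volume. As a consequence, truncated $k$-point connectivities decay with the length of a Steiner tree. The result on the shape extends to mixing models, including the FK-Ising model at every non-critical parameter.
\end{abstract}
\maketitle

\section{INTRODUCTION}
\label{intr}

In 2000, R. Cerf \cite{Ce1} established a large deviation principle in the Hausdorff metric for the finite cluster of the origin in supercritical Bernoulli percolation in {\it dimension two}. Soon afterwards Y. Kovchegov and S. Sheffield \cite{KS} and, independently, O. Couronn\'e \cite{Co} treated {\it subcritical} percolation in every dimension. There the cost of a shape is its length in the correlation norm, and a cluster forced to contain finitely many distant points follows a Steiner tree.

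One non-critical case was left: {\it finite supercritical clusters in dimension $d\ge3$}. To our knowledge it has remained open; see \cite{Ve} for a recent discussion of these results. What is known in this regime concerns two points, or the volume. The decay rate of the truncated connectivity along an axis was studied in \cite{CCGKS}. Its Ornstein--Zernike asymptotics were obtained very recently, for all $p>p_c$, by Aoun and Khettabi \cite{AK} and by Fribergh and Hammond \cite{FH}. The tail of the volume is given by Cerf's Wulff construction \cite{Ce2,Ce3}.

The purpose of this paper is to settle the remaining case, and to describe shape and volume together. Let $\cl$ be the cluster of the origin, and let $\xi$ be the norm defined by
$$
\Pb(x\in\cl,\ |\cl|<\infty)=e^{-\xi(x)+o(|x|)}.
$$
Given a compact connected set $K\ni0$ and $v\ge0$, we show that, in the sense of large deviations,
\begin{equation}
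\label{informal}
\Pb\Big(\frac{\cl}{n}\approx K,\ \frac{|\cl|}{n^{d/(d-1)}}\approx v\Big)
\approx
\exp\Big\{-n\Big(\int_K\xi(t_x)\,d\hs^1(x)+\kappa_*\,v^{\frac{d-1}{d}}\Big)\Big\}.
\end{equation}
Here $t_x$ is the unit tangent to $K$ and $\kappa_*$ is the Wulff constant. In particular, the probability that $k$ distant points lie in one finite cluster is governed by their Steiner length. This contrasts with the plane, where a finite cluster can fill an open set at linear cost.

The subcritical theory rests on the FKG and BK inequalities. These do not apply here, because being connected by a {\it finite} cluster is not a monotone event. We replace them by two operations, both based on the following observation: by the estimate of Kesten and Zhang \cite{KZ}, a finite cluster of cost $O(n)$ has $O(n^{3/2})$ vertices when $d\ge3$. Two such clusters become almost disjoint after a translation of size $o(n)$, so they can be {\it glued}. Such a cluster also has thin cross sections everywhere, so it can be {\it cut} into almost independent pieces. Each operation costs a factor $e^{o(n)}$.

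To pass from these pieces to the integral in (\ref{informal}), we blow up $K$ at its points of tangency. Here we adapt Giacomini's proof \cite{Gi} of the anisotropic Go\l\c{a}b theorem: in a small ball, a connected set close to $K$ crosses the ball along the tangent, except for at most one short gap.

No correlation inequality is used. The principle for the shape therefore holds for every translation invariant model with finite energy, ratio weak mixing and the usual tail bounds. This includes the FK-Ising model for all $p\ne p_c$ and the subcritical random-cluster model for all $q\ge1$.

Section \ref{prel} collects the hypotheses and the known facts that we use, and Section \ref{main} contains the statements. Gluing and cutting are carried out in Sections \ref{glue} and \ref{cut}. We prove the upper bound in Section \ref{upper}, and the lower bound and the main results in Section \ref{lower}.

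\section{NOTATIONS AND PRELIMINARIES}
\label{prel}

Throughout the paper $d\ge3$ and
$$
\gamma:=\frac{d}{d-1}\le\frac32 .
$$
Norms $|x|$, distances and balls $B_r(x)$ are Euclidean, $B_r:=B_r(0)$, and $\lfloor x\rfloor$ is the coordinatewise integer part. The letter $C$ denotes constants independent of $n$, which may change from line to line.

\bigskip
\noindent
{\it Percolation measures.}
Let $\Pb$ be a translation invariant probability on the configurations $\omega$ of open and closed nearest neighbour edges of $\Z^d$. An {\it animal} is a finite connected subgraph $A$ of $\Z^d$. We write $|A|$ for its number of vertices, and $E(A)$ for the set of edges of $\Z^d$ with at least one endpoint in $A$. The event $[A]$ that $A$ is an open cluster is a cylinder on $E(A)$: the edges of $A$ are open and the other edges of $E(A)$ are closed. The distance between sets of edges is the distance between their sets of endpoints.

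The open cluster of the origin, regarded as a graph, is denoted by $\cl$, and
$$
\Pf(\,\cdot\,):=\Pb(\,\cdot\,\cap\{|\cl|<\infty\}).
$$
We assume that there are constants $\eta,c_0,C_0>0$ for which the following hold.
\begin{itemize}
\item[(H1)] {\it Finite energy.} Conditionally on all the other edges, each edge is open with probability in $[\eta,1-\eta]$.
\item[(H2)] {\it Ratio weak mixing.} Let $G,G'$ be events depending on finite sets of edges $E,E'$, and let $\Theta:=C_0|E||E'|e^{-c_0\dist(E,E')}$. If $\Theta<1$, then
$$
|\Pb(G\cap G')-\Pb(G)\Pb(G')|\le\Theta\,\Pb(G)\Pb(G').
$$
\item[(H3)] {\it Tails.} For every $k\ge1$,
$$
\Pf(\cl\not\subseteq B_k)\le C_0e^{-c_0k},\qquad
\Pf(|\cl|\ge k)\le C_0e^{-c_0k^{1/\gamma}}.
$$
\end{itemize}
Only for the exact cost of the volume do we need the further hypothesis
\begin{itemize}
\item[(W)] the limit $\kappa_*:=-\lim_{k\to\infty}k^{-1/\gamma}\log\Pf(|\cl|\ge k)$ exists in $]0,\infty[$.
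\end{itemize}

Bernoulli percolation with $p\in\,]0,1[$ obviously satisfies (H1) and (H2). It satisfies (H3) for every $p\ne p_c$; see \cite[Theorems 6.75, 8.18, 8.21 and 8.65]{Gr1}. In the supercritical case this rests on \cite{GM} and \cite{KZ}. It satisfies (W) for every $p>p_c$, by Cerf's theorem (\cite{Ce2} for $d=3$, \cite{Ce3} in general).

The infinite volume random-cluster measure with $p\in\,]0,1[$ satisfies (H1)--(H3) when $q\ge1$ and $p<p_c(q)$, and when $q=2$ and $p>p_c(2)$. For (H1) see \cite{Gr2}. For (H3) see \cite{Hu} in the first case, and \cite[Section 5.7]{Gr2} together with \cite{Bo} in the second. Property (H2) follows from Alexander's theorem \cite[Theorem 3.3]{Al}, which derives it from weak mixing and exponentially bounded controlling regions. These two assumptions are supplied in the first case by the exponential decay under wired boundary conditions \cite{DRT}, and in the second by \cite[Section 1.2]{DGR}.

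We call $\kappa\in\,]0,\infty[$ {\it admissible} if $\Pf(|\cl|\ge k)\le Ce^{-\kappa k^{1/\gamma}}$ for some $C$ and all $k$. Thus $c_0$ is admissible, and under (W) so is every $\kappa<\kappa_*$. Since $\frac85\cdot\frac23=\frac{16}{15}$, (H3) gives
\begin{equation}
\label{sparse}
\Pf(|\cl|>n^{8/5})\le C_0\exp(-c_0n^{16/15}).
\end{equation}
We put $\ell:=\lceil(\log n)^2\rceil$. By (H2), for $n$ large,
\begin{equation}
\label{mix}
\tfrac12\Pb(G)\Pb(G')\le\Pb(G\cap G')\le2\Pb(G)\Pb(G')
\end{equation}
whenever $G,G'$ depend on two sets of at most $n^2$ edges at distance at least $\ell/2$.

\bigskip
\noindent
{\it Local modifications.}
We use finite energy in the following standard form.

\begin{lemma}
\label{surgery}
Let $n\ge2$. Let $G,G'$ be events such that every $\omega\in G$ can be turned into a configuration of $G'$ by changing at most $k$ edges, all contained in $B_{n^3}$. Then $\Pb(G)\le e^{Ck\log n}\,\Pb(G')$, where $C$ depends only on $d$ and $\eta$.
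\end{lemma}

\begin{proof}
Let $T_W$ reverse the states of the edges in $W$. By (H1), applied one edge at a time, $\Pb(T_W^{-1}G')\le\eta^{-|W|}\Pb(G')$. The event $G$ is covered by the events $T_W^{-1}G'$ with $W\subseteq B_{n^3}$ and $|W|\le k$, and there are at most $(Cn^{3d})^k$ such sets $W$.
\end{proof}

\medskip
\noindent
{\it Almost subadditive sequences.}
We use the following case of a theorem of de Bruijn and Erd\H{o}s \cite{BE}. If $a_k\ge0$ and $a_{j+k}\le a_j+a_k+C(j+k)^\theta$ for all $j,k\ge1$, with $\theta<1$, then $a_k/k$ has a finite limit.

\bigskip
\noindent
{\it Connected sets of finite length.}
Let $\ks$ be the family of compact connected subsets of $\R^d$ containing $0$, with the Hausdorff metric $d_H$. The elements of $\ks$ contained in a given closed ball form a compact set.

If $K\in\ks$ and $\hs^1(K)<\infty$, then $K$ is arcwise connected and rectifiable (see \cite{Fa,AO}). Hence at $\hs^1$-a.e. $x\in K$ there is a unit tangent $t_x$, defined up to sign. It is characterized by the fact that, as $r\to0$, the restriction of $\hs^1$ to $(K-x)/r$ converges locally weakly star to its restriction to the line $\R t_x$ (see \cite[Chapter 2]{AFP}). Given a norm $\xi$, we set
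$$
L(K):=\int_K\xi(t_x)\,d\hs^1(x)\quad\text{if }\hs^1(K)<\infty,
\qquad L(K):=\infty\quad\text{otherwise}.
$$
If $L(K)<\infty$, an arc in $K$ from $x$ to $y$ contributes at least $\xi(y-x)$ to this integral. In particular
\begin{equation}
\label{chord}
L(K)\ge\xi(y)\qquad\text{for every }K\in\ks\text{ and }y\in K.
\end{equation}

\section{THE MAIN RESULTS}
\label{main}

From now on (H1)--(H3) are in force. We begin with the norm that enters the definition of $L$. For Bernoulli percolation the next statement is known, in the much sharper form of \cite{AK,FH} when $p>p_c$. We do not use those results.

\begin{proposition}
\label{norm}
There is a norm $\xi$ on $\R^d$ such that
$$
\log\Pf(x\in\cl)=-\xi(x)+o(|x|)\qquad\text{as }|x|\to\infty,\ x\in\Z^d.
$$
\end{proposition}

We fix $c_1,c_2>0$ with $c_1|x|\le\xi(x)\le c_2|x|$. When $\cl$ is finite, we identify it with the union of its vertices and edges in $\R^d$ and put
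$$
\Gamma_n:=\frac{\cl}{n}\in\ks,\qquad V_n:=\frac{|\cl|}{n^\gamma}.
$$
Since $\Pb(|\cl|<\infty)>0$, it makes no difference below whether we use $\Pf$ or condition on $\{|\cl|<\infty\}$.

\begin{theorem}
\label{main1}
The functional $L$ has compact sublevel sets in $\ks$. For every closed set $F\subseteq\ks$ and every open set $U\subseteq\ks$,
$$
\limsup_n\frac1n\log\Pf(\Gamma_n\in F)\le-\inf_FL,
\qquad
\liminf_n\frac1n\log\Pf(\Gamma_n\in U)\ge-\inf_UL.
$$
In particular this holds for Bernoulli percolation and for the FK-Ising model, for every $d\ge3$ and every $p\in\,]0,1[$ with $p\ne p_c$.
\end{theorem}

The second theorem says that length and volume are paid for separately. We set
$$
I_\kappa(K,v):=L(K)+\kappa v^{1/\gamma},\qquad (K,v)\in\ks\times[0,\infty[\,.
$$

\begin{theorem}
\label{main2}
Assume also {\rm(W)}. Then $I_{\kappa_*}$ has compact sublevel sets. For every closed set $F$ and every open set $U$ in $\ks\times[0,\infty[$,
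\begin{align*}
\limsup_n\frac1n\log\Pf\big((\Gamma_n,V_n)\in F\big)&\le-\inf_FI_{\kappa_*},\\
\liminf_n\frac1n\log\Pf\big((\Gamma_n,V_n)\in U\big)&\ge-\inf_UI_{\kappa_*}.
\end{align*}
In particular this holds for Bernoulli percolation, for every $d\ge3$ and every $p\in\,]p_c,1[$.
\end{theorem}

Given a finite set $Z\subseteq\R^d$, let
$$
{\rm St}(Z):=\min\{L(K)\,:\,K\in\ks,\ Z\subseteq K\}
$$
be the Steiner length of $Z\cup\{0\}$. Let $\st(Z)$ be the set of minimizers, that is, of Steiner trees. It is nonempty and compact by Theorem \ref{main1}.

\begin{corollary}
\label{main3}
Let $Z$ be finite. Let $v=0$, or let $v>0$ and assume {\rm(W)}. Set
$$
G_n:=\big\{|\cl|<\infty,\ V_n\ge v,\ \lfloor na\rfloor\in\cl\text{ for all }a\in Z\big\}.
$$
Then, omitting the last term when $v=0$,
$$
\lim_n\frac1n\log\Pb(G_n)=-{\rm St}(Z)-\kappa_*v^{1/\gamma}.
$$
Moreover, for every $\eps>0$,
$$
\limsup_n\frac1n\log\Pb\big(\dist(\Gamma_n,\st(Z))\ge\eps\ \text{ or }\ V_n\ge v+\eps\ \big|\ G_n\big)<0.
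$$
\end{corollary}

\begin{remark}
For the supercritical random-cluster model with $q\notin\{1,2\}$, Theorem \ref{main1} applies wherever (H2) and (H3) hold; we do not prove these hypotheses. The existence of $\kappa_*$ is an input of Theorem \ref{main2}, and we make no claim at $p=p_c$.
\end{remark}

\section{GLUING FINITE CLUSTERS}
\label{glue}

The next lemma takes the place of the FKG inequality.

\begin{lemma}
\label{gluing}
Fix $m\ge1$, and let $n$ be larger than a constant depending only on $m$ and $\Pb$. For $j=1,\dots,m$, let $x_j,y_j\in\Z^d$ with $|x_j|\le n^2$. Let $\as_j$ be a family of animals which contain $0$ and $y_j$ and have at most $n^{8/5}$ vertices. Suppose that the graph with edges $\{x_j,x_j+y_j\}$, loops being allowed, is connected and has $0$ as a vertex. Then, with probability at least
$$
e^{-n^{0.95}}\prod_{j=1}^m\Pb(\cl\in\as_j),
$$
the cluster $\cl$ is finite, contains all the points $x_j$ and $x_j+y_j$, and satisfies
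\begin{equation}
\label{eqglue}
d_H\Big(\cl,\bigcup_j(x_j+A_j)\Big)\le n^{0.95},\qquad
\Big||\cl|-\sum_j|A_j|\Big|\le n^{0.95}
\end{equation}
for some $A_1\in\as_1,\dots,A_m\in\as_m$.
\end{lemma}

\begin{proof}
Fix a tuple ${\bf A}=(A_1,\dots,A_m)$ with $A_j\in\as_j$. Given $z_1,\dots,z_m$ in $\{0,\dots,\lfloor n^{0.9}\rfloor\}^d$, put $A_j':=A_j+x_j+z_j$ and $E_j:=E(A_j')$. Define the set of contacts
$$
W:=\bigcup_j\{e\in E_j\,:\,\dist(e,E_i)<\ell\text{ for some }i\ne j\}.
$$
Suppose the $z_j$ are independent and uniform. A given edge of $E(A_j)$ and a given edge of $E(A_i)$, $i\neq j$, are brought within distance $\ell$ with probability at most $C\ell^dn^{-0.9d}$. Since $d\ge3$, the mean of $|W|$ is at most
$$
Cm^2n^{16/5}\ell^dn^{-2.7}\le n^{0.6}.
$$
For each ${\bf A}$ we fix a choice of the $z_j$ with $|W|\le n^{0.6}$.

Let $G({\bf A})$ be the event that, for every $j$, the edges of $E_j\setminus W$ have the states prescribed by $[A_j']$. The sets $E_j\setminus W$ are at mutual distance at least $\ell$. By (\ref{mix}) and translation invariance,
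$$
\Pb(G({\bf A}))\ge2^{-m}\prod_j\Pb(\cl=A_j).
$$

We claim that a configuration $\omega$ belongs to at most $e^{n^{0.7}}$ of these events. Indeed, suppose that $\omega\in G({\bf A})$. Then $A_j'$ is the cluster of $x_j+z_j$ in a configuration which coincides with $\omega$ outside $W$. So ${\bf A}$ is determined by $\omega$, the $z_j$, the set $W\subseteq B_{n^3}$ and $m$ configurations on $W$. The number of choices of these data, for a given $\omega$, is at most
$$
n^{dm}\,(Cn^{3d})^{n^{0.6}}\,2^{mn^{0.6}}\le e^{n^{0.7}}.
$$
This proves the claim, and it follows that $G:=\bigcup_{\bf A}G({\bf A})$ satisfies
\begin{equation}
\label{eqglue2}
\Pb(G)\ge2^{-m}e^{-n^{0.7}}\prod_j\Pb(\cl\in\as_j).
\end{equation}

Now take $\omega\in G({\bf A})$. Let $\Pi$ be the union of shortest lattice paths from $x_j$ to $x_j+z_j$ and from $x_j+y_j$ to $x_j+y_j+z_j$, for $j=1,\dots,m$. Then
$$
A:=\Pi\cup\bigcup_jA_j'
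$$
is an animal which contains $0$ and all the points $x_j$, $x_j+y_j$. Open the edges of $W\cup E(\Pi)$ which belong to $A$, and close the other edges of $W\cup E(\Pi)$. Any remaining edge of $E(A)$ lies in exactly one $E_j$, and it is open if and only if it belongs to $A_j'$. Hence $\cl=A$ in the new configuration.

A vertex common to two of the $A_j'$ is an endpoint of an edge of $W$, and $\Pi$ has at most $Cmn^{0.9}$ vertices. Thus (\ref{eqglue}) holds. We have changed at most $Cmn^{0.9}$ edges, so the conclusion follows from Lemma \ref{surgery} and (\ref{eqglue2}).
\end{proof}

\begin{proof}[Proof of Proposition \ref{norm}]
Let $f(x):=-\log\Pf(x\in\cl)$. By translation invariance $f$ is even. Apply (H3), and apply (H1) to the event that $\cl$ is a given shortest path from $0$ to $x$. We obtain
\begin{equation}
\label{fbounds}
c_0|x|-C\le f(x)\le C(1+|x|).
\end{equation}

Let $x,y\in\Z^d$ with $n:=\lceil|x|+|y|\rceil$ large. By (\ref{sparse}) and (\ref{fbounds}), the restriction $|\cl|\le n^{8/5}$ reduces $\Pf(x\in\cl)$ and $\Pf(y\in\cl)$ at most by a factor $2$. Lemma \ref{gluing} with $(x_1,y_1)=(0,x)$ and $(x_2,y_2)=(x,y)$ gives
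\begin{equation}
\label{subadd}
f(x+y)\le f(x)+f(y)+C(1+|x|+|y|)^{0.95}.
\end{equation}
After enlarging $C$, this holds for all $x,y$.

By the theorem of de Bruijn and Erd\H{o}s, $\xi(x):=\lim_kf(kx)/k$ exists for every $x\in\Z^d$. The function $\xi$ is even, subadditive, homogeneous over the positive integers, and comparable to $|x|$. It therefore extends to a norm on $\R^d$.

Finally, given $\eps>0$, there is a finite set $X\subseteq\Z^d\setminus\{0\}$ such that every sufficiently large $x\in\Z^d$ can be written as $kx'+y$, with $x'\in X$, $k\ge1$ and $|y|\le\eps|x|$. By (\ref{fbounds}) and (\ref{subadd}), used in both directions,
$$
|f(x)-f(kx')|\le C\eps|x|+o(|x|).
$$
Hence $|f(x)-\xi(x)|\le C\eps|x|+o(|x|)$, and $\eps$ is arbitrary.
\end{proof}

\section{CUTTING A FINITE CLUSTER}
\label{cut}

A {\it system} is a finite, possibly empty, family $(D_i,b_i)_{i=1}^m$, where the $D_i\subseteq\R^d$ are pairwise disjoint nonempty compact sets and $b_i\ge0$. We say that an animal {\it crosses the system at scale $n$} if, for every $i$, it contains a path with all its vertices in $nD_i$ whose endpoints $u_i,u_i'$ satisfy
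$$
\xi(u_i'-u_i)\ge b_in.
$$
The following estimate takes the place of the BK inequality. It also separates the cost of the volume from that of the crossings.

\begin{proposition}
\label{cutting}
Let $\kappa$ be admissible, $v\ge0$, $\beta\in\,]0,1]$ and $\delta:=\beta^{1/(2d)}$. Let $(D_i,b_i)_{i=1}^m$ be a system with $b_i\le\beta$ for all $i$. Then
$$
\limsup_n\frac1n\log\Pf\big(V_n\ge v,\ \cl\text{ crosses the system at scale }n\big)
\le-\frac{\sum_ib_i+\kappa v^{1/\gamma}-\delta}{1+2\delta}.
$$
\end{proposition}

\begin{proof}
By (\ref{sparse}) we may add to the event the condition $|\cl|\le n^{8/5}$. Call the resulting event $G$, and take $\omega\in G$ with $n$ large. Let $\rho>0$ be such that the $D_i$ are at mutual distance at least $4\rho$.

\smallskip
\noindent
{\it Step 1: cutting along thin shells.}
For each $i$, the shells
$$
\{x\in\Z^d\,:\,t<\dist(x,nD_i)\le t+\ell\},\qquad t\in\{0,\ell,2\ell,\dots\}\cap[0,\rho n],
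$$
are disjoint. One of them, say $S_i$, corresponding to $t=t_i$, contains at most $C\ell n^{0.6}$ vertices of $\cl$. Close all the edges incident to a vertex of $\cl\cap\bigcup_iS_i$. The other vertices of $\cl$ now form clusters $A_1,\dots,A_r$, with $r\le C\ell n^{0.6}$.

The regions
\begin{align*}
R_i&:=\{x\,:\,\dist(x,nD_i)\le t_i\},\qquad 1\le i\le m,\\
R_0&:=\{x\,:\,\dist(x,nD_i)>t_i+\ell\text{ for all }i\}
\end{align*}
are at mutual distance greater than $\ell$ on $\Z^d$. Each $A_j$ therefore lies in one region. The crossing paths have not been affected, and the $i$-th one lies in $R_i$.

\smallskip
\noindent
{\it Step 2: merging neighbouring pieces.}
The clusters $A_j$ may be close to one another, so their probabilities need not factorize. Form a graph on $\{A_1,\dots,A_r\}$ by joining two clusters when their vertex sets are at distance at most $\ell$. Call its components {\it groups}. Each group lies in one region.

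Choose a spanning tree of each group. For each edge of this tree, choose vertices $p,q$ of the two clusters with $|p-q|\le\ell$. Join them by a lattice path with at most $d\ell$ edges which stays within distance $d$ of the segment $[p,q]$. Together with these links, the groups become animals $H_1,\dots,H_s$, with $s\le r$.

These animals are well separated. To see this, let $[p,q]$ and $[p',q']$ be associated with different groups, each being either one of the segments above or a single vertex of a cluster of the group. Let $a\in[p,q]$ and $a'\in[p',q']$. Take independent random variables $X\in\{p,q\}$ and $X'\in\{p',q'\}$ with means $a$ and $a'$. Since $|X-X'|>\ell$ always,
$$
\ell^2<{\mathbb E}|X-X'|^2
=|a-a'|^2+{\mathbb E}|X-a|^2+{\mathbb E}|X'-a'|^2
\le|a-a'|^2+\frac{\ell^2}{2}.
$$
So the sets $E(H_k)$ are at mutual distance at least $\ell/\sqrt2-2d-2\ge\ell/2$.

Open the edges of the links. Close every other edge incident to a link, unless it belongs to one of the $A_j$. Then each $H_k$ is a cluster.

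In the two steps we have changed at most $C\ell^2n^{0.6}\le n^{0.7}$ edges. The $m$ crossing paths belong to different groups, which we number first. The new configuration thus belongs to the event $G'$ that there are clusters $H_1,\dots,H_s$ in $B_{n^2}$, with $m\le s\le n^{0.7}$, such that
\begin{itemize}
\item[(a)] the sets $E(H_k)$ are at mutual distance at least $\ell/2$;
\item[(b)] $vn^\gamma-n^{0.7}\le\sum_k|H_k|\le2n^{8/5}$;
\item[(c)] for $k\le m$, $H_k$ contains vertices $u_k,u_k'\in nD_k$ with $\xi(u_k'-u_k)\ge b_kn$.
\end{itemize}
By Lemma \ref{surgery}, $\Pb(G)\le e^{o(n)}\Pb(G')$.

\smallskip
\noindent
{\it Step 3: factorization.}
Specify the number $s$, the sizes $N_k=|H_k|$, the points $u_k,u_k'$ for $k\le m$, and one vertex $u_k\in H_k$ for each $k>m$. There are at most $\exp(Cn^{0.7}\log n)=e^{o(n)}$ possibilities.

Fix one of them, and sum over the compatible tuples $(H_1,\dots,H_s)$. By (a), (b) and (\ref{mix}),
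$$
\Pb\Big(\bigcap_k[H_k]\Big)\le2^s\prod_k\Pb([H_k]).
$$
Hence the contribution of this possibility is at most
$$
2^s\prod_{k\le m}\Pb\big(|\cl|=N_k,\ u_k'-u_k\in\cl\big)\prod_{k>m}\Pb(|\cl|=N_k).
$$
Put $a_k:=\kappa N_k^{1/\gamma}/n$, and put $b_k:=0$ for $k>m$. The $k$-th factor is at most $Ce^{-na_k}$, because $\kappa$ is admissible. For $k\le m$ it is also at most $e^{-nb_k+o(n)}$, by Proposition \ref{norm}. Since $m$ is fixed and $s=o(n)$, the contribution is at most $e^{-nT+o(n)}$, uniformly in the choice, where
$$
T:=\sum_{k=1}^s\max\{a_k,b_k\}.
$$
By (b), we also have $\sum_ka_k^\gamma\ge\kappa^\gamma v-o(1)$.

\smallskip
\noindent
{\it Step 4: the volume sits in a few pieces.}
Let $J:=\{k:a_k>\sqrt\beta\}$. Then $|J|\le T/\sqrt\beta$, so that
$$
\sum_{k\in J}b_k\le\sqrt\beta\,T\le\delta T.
$$
Moreover $\sum_{k\notin J}a_k^\gamma\le\beta^{(\gamma-1)/2}T$. We use the subadditivity of $t\mapsto t^{1/\gamma}$, the identity $(\gamma-1)/\gamma=1/d$, and $T^{1/\gamma}\le1+T$. They give
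$$
\sum_{k\in J}a_k\ge\Big(\sum_{k\in J}a_k^\gamma\Big)^{1/\gamma}
\ge\kappa v^{1/\gamma}-o(1)-\delta(1+T).
$$
Therefore
$$
T\ge\sum_{k\in J}a_k+\sum_{k\notin J}b_k
\ge\kappa v^{1/\gamma}+\sum_kb_k-\delta-2\delta T-o(1),
$$
which gives the required bound.
\end{proof}

\section{THE UPPER BOUND}
\label{upper}

We now show that an animal close to $nK$ crosses a system whose total weight is almost $L(K)$. The blow-up, and the treatment of the possible gap, follow the proof of \cite[Theorem 4.2]{Gi}. That proof is planar, so we give the argument in full.

\begin{lemma}
\label{cover}
Let $K\in\ks$, let $\lambda<L(K)$ be a real number, and let $\beta\in\,]0,1]$. There exist $\sigma>0$ and finitely many systems, each with $b_i\le\beta$ and $\sum_ib_i\ge\lambda$, with the following property. For $n$ large, every animal $A$ with $d_H(A/n,K)<\sigma$ crosses one of these systems at scale $n$.
\end{lemma}

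\begin{proof}
If $\lambda\le0$ the empty system will do. So assume $\lambda>0$; then $\diam K>0$.

\smallskip
\noindent
{\it Sets of infinite length.}
For $r<\diam K/4$, take a maximal family of disjoint balls $D_i=\Bc_r(x_i)$, $1\le i\le m$, centered on $K$. The doubled balls cover $K$. Since $\hs^1(K)=\infty$, it follows that $mr\to\infty$ as $r\to0$. Choose $r$ so small that $b_i:=c_1r/2\le\beta$ and $\sum_ib_i\ge\lambda$, and let $\sigma:=r/4$.

For $n$ large, $A/n$ has a vertex within $r/3$ of $x_i$ and a vertex outside $D_i$. It therefore contains a path in $D_i$ whose endpoints are at distance at least $r/2$. So $A$ crosses the system.

\smallskip
\noindent
{\it Sets of finite length: blow-up.}
Let $\mu$ be the measure $\xi(t_x)\,d\hs^1$ on $K$. Let $N\ge4$ be an integer, to be chosen later, and put
$$
\eps:=\frac{c_1}{20\,c_2N^2}.
$$
We claim that, for $\mu$-a.e. $x$ and all small $r$,
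\begin{itemize}
\item[(i)] $\mu(\Bc_r(x))\le(1+1/N)\,2r\,\xi(t_x)$;
\item[(ii)] every point of the segment $x+[-r,r]t_x$ is within $\eps r$ of $K$;
\item[(iii)] every point of $K\cap\Bc_{2r}(x)$ is within $\eps r$ of the line $x+\R t_x$.
\end{itemize}
Property (i) follows from the differentiation theorem and the fact that $K$ has density one almost everywhere. Property (ii) follows from the weak convergence of the blow-ups. Suppose that (iii) fails at some $y\in K\cap\Bc_{2r}(x)$. Since $K$ is connected and, for $r$ small, is not contained in $\Bc_{\eps r/2}(y)$, we have
$$
\hs^1\big(K\cap\Bc_{\eps r/2}(y)\big)\ge\eps r/2.
$$
This ball is at distance at least $\eps r/2$ from the tangent line. For $r$ small this contradicts the weak convergence, and the claim is proved.

By the Vitali--Besicovitch theorem there are finitely many disjoint closed balls which satisfy (i)--(iii), have radii $r<\min\{\diam K/4,\beta/c_2\}$, and have total $\mu$-measure at least $(1-1/N)L(K)$. Choose $\sigma$ and $1/n$ smaller than $\eps r/2$ for each of these radii.

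\smallskip
\noindent
{\it Sets of finite length: crossings in one ball.}
Let $B=\Bc_r(x)$ be one of the balls. Put $h(y):=(y-x)\cdot t_x$ and $h_k:=kr/N$. Consider the $2N-2$ disjoint slabs
$$
D_k:=\{y\in B\,:\,h_k+3\eps r\le h(y)\le h_{k+1}-3\eps r\},
\qquad -N+1\le k\le N-2.
$$
Let $d_H(A/n,K)<\sigma$. By (iii), the vertices of $A/n$ in $B$ are within $2\eps r$ of the tangent line. Since $r<\diam K/4$, some vertex of $A/n$ lies outside $B$.

For each $|k|\le N-1$, by (ii) there is a vertex of $A/n$ within $2\eps r$ of $x+h_kt_x$. This vertex lies in $B$. From it, follow a path in $A/n$ up to the last vertex before the first exit from $B$. At that vertex
$$
|h|\ge r-\frac1n-2\eps r>\Big(1-\frac1N\Big)r.
$$
Call $k$ {\it positive} or {\it negative} according to the sign of $h$ there.

If $k$ is positive, the path passes through every slab $D_j$ with $j\ge k$. If $k$ is negative, it passes through every $D_j$ with $j\le k-1$. Consider the smallest positive index, if there is one, and the index preceding it. We see that all the slabs, with at most one exception, are traversed inside $B$.

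A traversed slab contains a subpath whose endpoints differ by $at_x+w$, where $|a-r/N|\le7\eps r$ and $|w|\le4\eps r$. By the choice of $\eps$,
$$
\xi(at_x+w)\ge\frac rN\,\xi(t_x)-11c_2\eps r\ge b:=\Big(1-\frac1N\Big)\frac rN\,\xi(t_x).
$$
We assign the weight $b\le\beta$ to each slab of $B$. By (i), any $2N-3$ of these slabs have total weight at least
$$
\Big(1-\frac3N\Big)2r\,\xi(t_x)\ge\frac{1-3/N}{1+1/N}\,\mu(B).
$$

Our systems are obtained by omitting one slab from each ball, in all possible ways. We have shown that $A$ crosses one of them. Each has total weight at least
$$
\frac{(1-3/N)(1-1/N)}{1+1/N}\,L(K),
$$
which exceeds $\lambda$ if $N$ is large enough.
\end{proof}

\begin{proposition}
\label{upperbound}
For every admissible $\kappa$ and every closed set $F\subseteq\ks\times[0,\infty[$,
$$
\limsup_n\frac1n\log\Pf\big((\Gamma_n,V_n)\in F\big)\le-\inf_FI_\kappa.
$$
\end{proposition}

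\begin{proof}
Fix a real number $\theta<\inf_FI_\kappa$ and a point $(K,v)\in F$. Choose $\lambda<L(K)$, a number $v'\in[0,v[$ (or $v'=0$ if $v=0$), and $\beta\in\,]0,1]$ such that
$$
\frac{\lambda+\kappa(v')^{1/\gamma}-\delta}{1+2\delta}>\theta,\qquad\delta=\beta^{1/(2d)}.
$$
Let $\sigma$ be given by Lemma \ref{cover}. Applying Proposition \ref{cutting} to each of the finitely many systems, we obtain
\begin{equation}
\label{local}
\limsup_n\frac1n\log\Pf\big(d_H(\Gamma_n,K)<\sigma,\ V_n\ge v'\big)\le-\theta.
\end{equation}
This event corresponds to a neighbourhood of $(K,v)$.

For $R>0$, the set $\{(K,v)\in F:K\subseteq\Bc_R,\ v\le R\}$ is compact, so finitely many such neighbourhoods cover it. By (H3), the rest of $F$ has probability at most
$$
C_0e^{-c_0Rn}+C_0e^{-c_0R^{1/\gamma}n}.
$$
We conclude by letting $R\to\infty$ and then $\theta\uparrow\inf_FI_\kappa$.
\end{proof}

\section{THE LOWER BOUND AND THE PROOF OF THE MAIN RESULTS}
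\label{lower}

\begin{proposition}
\label{lowerbound}
Let $K\in\ks$ with $L(K)<\infty$, and let $Z\subseteq K$ be finite. Let $v=0$, or let $v>0$ and assume {\rm(W)}. Then for every $\eps>0$
\begin{multline*}
\liminf_n\frac1n\log\Pf\big(d_H(\Gamma_n,K)<\eps,\ |V_n-v|<\eps,\ \lfloor na\rfloor\in\cl\text{ for all }a\in Z\big)\\
\ge-L(K)-\kappa_*v^{1/\gamma},
\end{multline*}
where the last term is omitted when $v=0$.
\end{proposition}

\begin{proof}
Let $R:=1+c_2/c_0$ and $\sigma:=\eps/(R+2)$.

\smallskip
\noindent
{\it Step 1: a polygonal approximation.}
Take a finite $\sigma$-dense subset of $K$ containing $Z\cup\{0\}$. Starting from $\{0\}$, join its points one after another to the set already constructed, by arcs in $K$ stopped at their first contact with that set. This gives a finite tree of arcs.

Subdivide the tree at the chosen points, at the contact points, and at enough further points. We obtain pairs $\{p_j,q_j\}\subseteq K$, $1\le j\le m$, which are the edges of a connected graph. Its vertex set contains $Z\cup\{0\}$ and is $\sigma$-dense in $K$, and
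$$
|q_j-p_j|\le\sigma,\qquad\sum_j\xi(q_j-p_j)\le L(K).
$$
If $K=\{0\}$ we take $m=0$. Put $\zeta:=\eps/(m+2)$.

\smallskip
\noindent
{\it Step 2: the edges.}
For $1\le j\le m$ let $x_j:=\lfloor np_j\rfloor$ and $y_j:=\lfloor nq_j\rfloor-x_j$. Let $\as_j$ be the family of animals in $B_{R\sigma n}$ which contain $0$ and $y_j$ and have fewer than $\zeta n^\gamma$ vertices. We claim that
\begin{equation}
\label{edges}
\Pb(\cl\in\as_j)=\exp\big(-n\xi(q_j-p_j)+o(n)\big).
\end{equation}
By Proposition \ref{norm}, $\Pf(y_j\in\cl)$ has this form. So it is enough to check that both restrictions remove events of smaller exponential order.

For the restriction on the radius this follows from (H3), since $c_0R\sigma>c_2\sigma\ge\xi(q_j-p_j)$. For the restriction on the volume, fix an admissible $\kappa$ and a number $\sigma'>0$. Apply Proposition \ref{upperbound} to the closed set
$$
\{(K',v')\,:\,\dist(q_j-p_j,K')\le\sigma',\ v'\ge\zeta\}.
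$$
By (\ref{chord}), on this set
$$
I_\kappa\ge\xi(q_j-p_j)-c_2\sigma'+\kappa\zeta^{1/\gamma},
$$
which exceeds $\xi(q_j-p_j)$ if $\sigma'$ is small. This proves (\ref{edges}).

\smallskip
\noindent
{\it Step 3: the volume.}
Let $x_0=y_0=0$. If $v=0$, let $\as_0$ consist of the single animal $\{0\}$, which has positive probability. If $v>0$, let $\as_0$ be the family of animals $A$ in $B_{\sigma n}$ with $0\in A$ and $vn^\gamma\le|A|<(v+\zeta)n^\gamma$. In this case we claim that
\begin{equation}
\label{drop}
\Pb(\cl\in\as_0)=\exp\big(-n\kappa_*v^{1/\gamma}+o(n)\big).
\end{equation}
By (W), $\Pf(V_n\ge v)$ has this form, while $\Pf(V_n\ge v+\zeta)$ is of smaller exponential order. By Proposition \ref{upperbound} and (\ref{chord}), letting $\kappa\uparrow\kappa_*$,
$$
\limsup_n\frac1n\log\Pf\big(V_n\ge v,\ \Gamma_n\not\subseteq B_\sigma\big)
\le-c_1\sigma-\kappa_*v^{1/\gamma}.
$$
This proves (\ref{drop}).

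\smallskip
\noindent
{\it Step 4: gluing.}
Since $\gamma<8/5$, for $n$ large Lemma \ref{gluing} applies to $\as_0,\dots,\as_m$. On the event it provides, $\cl$ is finite and contains $\lfloor na\rfloor$ for every vertex $a$ of the graph of Step 1. Moreover, by (\ref{eqglue}),
$$
d_H(\Gamma_n,K)\le R\sigma+o(1)<\eps,\qquad
|V_n-v|\le(m+1)\zeta+o(1)<\eps.
$$
By (\ref{edges}) and (\ref{drop}), this event has probability at least
$$
\exp\Big(-n\sum_j\xi(q_j-p_j)-n\kappa_*v^{1/\gamma}-o(n)\Big),
$$
and the proposition follows.
\end{proof}

\begin{proof}[Proof of Theorems \ref{main1} and \ref{main2}]
The upper bound in Theorem \ref{main1} is Proposition \ref{upperbound} applied to $F\times[0,\infty[$. The upper bound in Theorem \ref{main2} follows from the same proposition by letting $\kappa\uparrow\kappa_*$, since $I_\kappa\ge(\kappa/\kappa_*)I_{\kappa_*}$ for $\kappa<\kappa_*$. Both lower bounds follow from Proposition \ref{lowerbound} with $Z=\emptyset$.

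It remains to check that the sublevel sets are compact. The lower semicontinuity of $L$ is the anisotropic Go\l\c{a}b theorem, proved in \cite{Gi} in the plane. Here it can be read off from the two bounds. Let $K_j\to K$ and $\theta<L(K)$. As in (\ref{local}), with $v'=0$, there is $\sigma>0$ such that
$$
\limsup_n\frac1n\log\Pf\big(d_H(\Gamma_n,K)<\sigma\big)\le-\theta.
$$
For $j$ large, $K_j$ belongs to this open ball of $\ks$, and the lower bound gives $L(K_j)\ge\theta$. Thus $L$ is lower semicontinuous.

By (\ref{chord}), the elements of a sublevel set of $L$ are contained in a fixed ball. Hence $L$ has compact sublevel sets, and so does $I_\kappa$ for every $\kappa>0$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{main3}]
Let $\kappa:=\kappa_*$ if $v>0$, and let $\kappa$ be any admissible constant if $v=0$. In both cases the upper bound for closed sets holds with rate $I_\kappa$. For $\sigma\ge0$ put
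$$
F_\sigma:=\{(K,v')\,:\,\dist(a,K)\le\sigma\text{ for all }a\in Z,\ v'\ge v\}.
$$
For fixed $\sigma>0$ and $n$ large, $(\Gamma_n,V_n)\in F_\sigma$ on $G_n$. Since $I_\kappa$ has compact sublevel sets, for every closed set $F$ we have
$$
\inf_{F\cap F_\sigma}I_\kappa\longrightarrow\inf_{F\cap F_0}I_\kappa\qquad\text{as }\sigma\to0,
$$
and the last infimum is attained when it is finite. Hence
\begin{equation}
\label{eqcor}
\limsup_n\frac1n\log\Pb\big(G_n\cap\{(\Gamma_n,V_n)\in F\}\big)\le-\inf_{F\cap F_0}I_\kappa.
\end{equation}

The minimum of $I_\kappa$ on $F_0$ is ${\rm St}(Z)+\kappa v^{1/\gamma}$, and it is attained exactly on $\st(Z)\times\{v\}$. Taking for $F$ the whole space gives the upper bound for $\Pb(G_n)$. For the matching lower bound, apply Proposition \ref{lowerbound} to some $K\in\st(Z)$. If $v=0$, use the volume $0$. If $v>0$, use the volume $v+\eps$ and let $\eps\to0$.

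Finally, take
$$
F=\{(K,v')\,:\,\dist(K,\st(Z))\ge\eps\ \text{ or }\ v'\ge v+\eps\}.
$$
This closed set does not meet $\st(Z)\times\{v\}$, so the infimum in (\ref{eqcor}) is strictly larger than ${\rm St}(Z)+\kappa v^{1/\gamma}$. Dividing by $\Pb(G_n)$ gives the last assertion.
\end{proof}

\end{document}
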